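\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\sN{\mathcal{N}}
\def\sV{\mathcal{V}}
\def\xv{\boldsymbol{x}}
\def\yv{\boldsymbol{y}}
\def\rX{\mathsf{X}}
\def\rY{\mathsf{Y}}
\def\rx{\boldsymbol{\mathsf{x}}}
\def\ry{\boldsymbol{\mathsf{y}}}
\def\rt{\mathsf{t}}
\def\intd{\mathrm{d}}
\def\KL{D_{\mathrm{KL}}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Short Proofs of the Rate-Distortion Bounds\\ for Finite Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the lower and upper bounds of Koliander, Schuhmacher, and Hlawatsch
on the rate-distortion function of a finite point process. We give short proofs
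of their general bounds, of the versions for Poisson processes, and of the
underlying formulas for mutual information. The lower bounds follow from the
definition of a source code, Jensen's inequality, and the replacement of a
matching by a sum. The information formulas follow from data processing and the
chain rule. All of these results are obtained at full strength, and a
restriction on the free parameter of the Poisson lower bound is removed.
\end{abstract}

\section{Introduction}

Many data records, such as the positions of the trees in a forest, consist of a
random number of points whose order has no meaning. Such a record is modeled by
a finite point process (PP), and the rate needed to store independent records
with a prescribed accuracy is given by its rate-distortion (RD) function.
Koliander, Schuhmacher, and Hlawatsch \cite{ksh} bounded this function from
below and from above. Their proofs involve lengthy calculations with measures on
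multisets and with optimal assignments. We show that these calculations can be
avoided.

\subsection{Prior Work}

In \cite{ksh}, the upper bounds rest on a formula for the mutual information
between two PPs, which is found by constructing and verifying a Radon-Nikodym
derivative on pairs of multisets. The lower bounds rest on Csisz\'ar's dual
representation of the RD function \cite{csiszar} and, for Poisson PPs, on a
decomposition of space into truncated Voronoi cells. We know of no later
simplification of these proofs.

The principles we use are classical. Summing a weight over the codewords is the
device behind the converses of Kontoyiannis \cite{kontoyiannis} and of Kostina
and Verd\'u \cite[Th.~7]{kv}. Shannon lower bounds on abstract spaces appear in
\cite{kostina,rkb}. Indeed, the general lower bound of \cite{ksh} can be viewed
as an instance of \cite[Th.~2]{kostina}, which is also deduced from
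\cite{csiszar}. Our treatment of mutual information is an instance of the
invariance of divergence under sufficient statistics \cite{kl}. The separation
of a vector into a multiset and an ordering was used in source coding by
Varshney and Goyal \cite{vg}. The related uncertainty about the matching between
a Poisson PP and a displaced copy was recently studied in \cite{corr}.

\subsection{Contribution and Paper Organization}

The main result of \cite{ksh} is a pair of bounds on the RD function, given for
general PPs \cite[Th.~11, Cor.~12]{ksh} and made explicit for Poisson PPs
\cite[Ths.~18, 20]{ksh}. We prove these four statements and the two theorems on
mutual information behind them \cite[Ths.~5, 9]{ksh}. The arguments change as
follows.
\begin{itemize}
\item The general information formula takes four lemmas and Appendices A--C in
\cite{ksh}. We obtain it by listing the points in random order. We also observe
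that the upper bounds do not need it.
\item The general lower bound is proved for each code directly, using neither
duality nor a coding theorem.
\item The Poisson lower bound takes three lemmas and Appendices F and G in
\cite{ksh}. We replace them by the single inequality \eqref{eq:key}. The result
holds for all values $s\geq0$ of its parameter, whereas \cite{ksh} requires
$s\geq1/c^2$, with $c$ the cut-off of the distortion function.
\item The upper bound on the unit square takes four lemmas and Appendix I in
\cite{ksh}. We read it off from the entropy of independent cell counts.
\end{itemize}
No result of \cite{ksh} is assumed. We use data processing, the chain rules,
and, for the upper bounds only, the direct part of Shannon's coding theorem,
which \cite{ksh} also takes as given. We do not revisit the codebook algorithms
or the fixed-cardinality case study of \cite{ksh}.

Section~\ref{sec:pp} describes the model, and Section~\ref{sec:mi} treats mutual
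information and defines the RD function. The general bounds are proved in
Sections~\ref{sec:lb} and~\ref{sec:ub} and applied to Poisson PPs in
Section~\ref{sec:poisson}.

\subsection{Notation}

Random objects are set in sans serif type. We write $H$ for entropy, $h$ for
differential entropy, $\KL$ for Kullback-Leibler divergence, and
$I(\rX;\rY)=\KL(P_{\rX,\rY}\|P_{\rX}\times P_{\rY})$ for mutual information.
Logarithms are natural, $t_+=\max\{t,0\}$, and $\mathscr{L}^d$ is Lebesgue
measure. Terms of probability zero are omitted from all sums.

\section{Point Processes as Randomly Ordered Lists}\label{sec:pp}

Let $\sN$ be the space of finite multisets in $\R^d$, called \emph{patterns},
with the $\sigma$-algebra generated by the counts $X\mapsto\card{X\cap B}$ for
Borel sets $B$. Let
\[
\sV\triangleq\bigsqcup_{k\in\N_0}(\R^d)^k
\]
be the space of finite \emph{lists}, and let $\phi\colon\sV\to\sN$ forget the
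order. The component $(\R^d)^0$ consists of the empty list, to which we give
Lebesgue measure one.

As in \cite[Sec.~II]{ksh}, a PP is a random pattern $\rX=\phi(\rx)$. Here the
list $\rx$ has length $k$ with probability $p_{\card{\rX}}(k)$, and its
conditional law $P_{\rX}^{(k)}$ given this length is invariant under
permutations of the $k$ points. Likewise, a pair of PPs is
$(\rX,\rY)=(\phi(\rx),\phi(\ry))$. The two lists have lengths $(k,\ell)$ with
probability $p_{\card{\rX},\card{\rY}}(k,\ell)$, and their conditional law
$P_{\rX,\rY}^{(k,\ell)}$ is invariant under separate permutations of each list.

In the opposite direction, let $K(X,\cdot)$ be the law of the list obtained by
enumerating $X$ and applying a uniformly random permutation. This is a Markov
kernel; measurability is checked in the Appendix.

\section{Mutual Information and Rate-Distortion Function}\label{sec:mi}

We use three textbook facts on standard Borel spaces, all valid with values in
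$[0,\infty]$ \cite{gray,pw}. The first is data processing: passing either
argument through a Markov kernel does not increase mutual information. The other
two are the chain rules
\begin{align}
\KL(P\|Q)&=\sum_iP(C_i)\log\frac{P(C_i)}{Q(C_i)}
 +\sum_iP(C_i)\,\KL\big(P(\cdot\mid C_i)\,\big\|\,Q(\cdot\mid C_i)\big)
 \label{eq:chainkl}\\
I(\mathsf{U},\mathsf{V};\mathsf{W})
 &=I(\mathsf{U};\mathsf{W})+I(\mathsf{V};\mathsf{W}\mid\mathsf{U})
 \label{eq:chainmi}
\end{align}
where $(C_i)$ is a countable measurable partition with $Q(C_i)>0$ whenever
$P(C_i)>0$.

\subsection{Mutual Information}

\begin{theorem}[{\cite[Th.~5]{ksh}}]\label{th:mi}
Every pair of PPs satisfies
\begin{equation}\label{eq:mi}
I(\rX;\rY)=I(\card{\rX};\card{\rY})
+\sum_{k,\ell\in\N_0}p_{\card{\rX},\card{\rY}}(k,\ell)\,
\KL\big(P_{\rX,\rY}^{(k,\ell)}\,\big\|\,P_{\rX}^{(k)}\times P_{\rY}^{(\ell)}\big).
\end{equation}
\end{theorem}
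\begin{IEEEproof}
Given $(\rX,\rY)$, draw $\rx'$ from $K(\rX,\cdot)$ and, independently, $\ry'$
from $K(\rY,\cdot)$. This amounts to shuffling $\rx$ and $\ry$ separately, so
$(\rx',\ry')$ has the law of $(\rx,\ry)$. By data processing,
\[
I(\rx;\ry)=I(\rx';\ry')\leq I(\rX;\rY)\leq I(\rx;\ry).
\]
Thus $I(\rX;\rY)=\KL(P_{\rx,\ry}\|P_{\rx}\times P_{\ry})$. Now apply
\eqref{eq:chainkl} to the cells $(\R^d)^k\times(\R^d)^\ell$. Under
$P_{\rx,\ry}$, such a cell has mass $p_{\card{\rX},\card{\rY}}(k,\ell)$ and
conditional law $P_{\rX,\rY}^{(k,\ell)}$. Under $P_{\rx}\times P_{\ry}$, it has
mass $p_{\card{\rX}}(k)p_{\card{\rY}}(\ell)$ and conditional law
$P_{\rX}^{(k)}\times P_{\rY}^{(\ell)}$. This gives \eqref{eq:mi}.
\end{IEEEproof}

The term $k=\ell=0$ vanishes, and the other terms with $k\ell=0$ are the two
single sums displayed separately in \cite[Th.~5]{ksh}.

\subsection{Rate-Distortion Function}

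From now on, $\rX$ is the source and $p\triangleq p_{\card{\rX}}$. Let
$\rho\colon\sN\times\sN\to[0,\infty)$ be a measurable distortion function. We
keep the standing assumptions of \cite{ksh}: $\rho(X,X)=0$ for all $X$, and
$\E[\rho(\rX,Y^*)]<\infty$ for some pattern $Y^*$.

A \emph{code} of length $n$ is a measurable map $\sN^n\to\sN^n$ with finitely
many values, its \emph{codewords}. If it sends independent copies
$\rX[1],\dots,\rX[n]$ of $\rX$ to $\rY[1],\dots,\rY[n]$, its distortion is
$\frac1n\sum_j\E[\rho(\rX[j],\rY[j])]$. The RD function $R(D)$ is the infimum of
those $R>0$ for which, given any $\varepsilon>0$, some code of some length $n$
has at most $e^{nR}$ codewords and distortion at most $D+\varepsilon$.

The direct part of the coding theorem \cite[Th.~7.2.4]{berger} says that, for any
random pattern $\rY$ jointly distributed with $\rX$,
\begin{equation}\label{eq:direct}
\E[\rho(\rX,\rY)]\leq D\quad\Longrightarrow\quad R(D)\leq I(\rX;\rY).
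\end{equation}

\section{Lower Bound}\label{sec:lb}

We take the weight $1/(\gamma_kf_k)$ chosen in \cite{ksh} and sum it over the
codewords, in the manner of \cite{kontoyiannis,kv}.

\begin{theorem}[{\cite[Th.~11]{ksh}}]\label{th:lb}
Suppose that each $P_{\rX}^{(k)}$ has a density $f_k$ that vanishes almost
everywhere outside a measurable set $A_k\subseteq(\R^d)^k$. Let $s\geq0$, and let
the numbers $\gamma_k<\infty$ satisfy
\begin{equation}\label{eq:gamma}
\int_{A_k}e^{-s\rho(\phi(\xv),Y)}\,\intd\xv\leq\gamma_k
\qquad\text{for all }k\in\N_0\text{ and }Y\in\sN.
\end{equation}
Then
\begin{equation}\label{eq:lb}
R(D)\geq\sum_{k\in\N_0}p(k)\big(h(f_k)-\log\gamma_k\big)-sD.
\end{equation}
\end{theorem}
\begin{IEEEproof}
For a list $\xv$ of length $k$ with $f_k(\xv)>0$, put
\[
w(\xv,Y)\triangleq\frac{e^{-s\rho(\phi(\xv),Y)}}{\gamma_kf_k(\xv)}.
\]
By \eqref{eq:gamma}, $\E[w(\rx,Y)]\leq\sum_kp(k)=1$ for every fixed $Y$. The
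series in \eqref{eq:lb} is
$L\triangleq\E[-\log(\gamma_{\card{\rX}}f_{\card{\rX}}(\rx))]$. This expectation
exists in $[-\infty,\infty)$, because its argument is at most the integrable
variable $w(\rx,Y^*)+s\rho(\rX,Y^*)$.

Consider a code with distortion at most $D+\varepsilon$ and codewords
$(Y_i[1],\dots,Y_i[n])$, $i=1,\dots,M$. Write its input as
$\rX[j]=\phi(\rx[j])$ with independent copies $\rx[j]$ of $\rx$. The output is
always one of the codewords, so
\[
\E\bigg[\prod_{j=1}^nw(\rx[j],\rY[j])\bigg]
\leq\sum_{i=1}^M\prod_{j=1}^n\E\big[w(\rx[j],Y_i[j])\big]\leq M.
\]
Jensen's inequality now gives
\[
\frac1n\log M\geq\frac1n\sum_{j=1}^n\E\big[\log w(\rx[j],\rY[j])\big]
\geq L-s(D+\varepsilon).
\]
Letting $\varepsilon\to0$ proves \eqref{eq:lb}.
\end{IEEEproof}

For $k=0$, our conventions give $h(f_0)=0$, and \eqref{eq:gamma} reads
$e^{-s\rho(\emptyset,Y)}\leq\gamma_0$. Hence optimizing \eqref{eq:lb} over $s$,
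with $\gamma_k=\gamma_k(s)$, yields the bound as stated in \cite{ksh}. A value of
$s$ for which some $\gamma_k(s)$ is infinite contributes nothing to that bound.

\section{Upper Bound}\label{sec:ub}

For each $k\in\N$, let $\rx^{(k)}$ and $\ry^{(k)}$ be jointly distributed lists
of length $k$, with no symmetry required. Put
$\rX^{(k)}\triangleq\phi(\rx^{(k)})$ and $\rY^{(k)}\triangleq\phi(\ry^{(k)})$,
and assume that $\rX^{(k)}$ has the law of $\rX$ given $\card{\rX}=k$. Couple a
PP $\rY$ to $\rX$ by giving $(\rX,\rY)$ the conditional law of
$(\rX^{(k)},\rY^{(k)})$ on the event $\card{\rX}=k$, and by setting
$\rY=\emptyset$ when $\rX=\emptyset$. Every pair with $\card{\rX}=\card{\rY}$
arises in this way.

Let $\rt_x^{(k)}$ and $\rt_y^{(k)}$ be the permutations that restore
$\rx^{(k)}$ and $\ry^{(k)}$ from their lexicographically sorted versions, with
equal points kept in their original order. The information carried by these
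orderings is
\[
\Delta_k\triangleq I\big(\rt_x^{(k)};\rY^{(k)}\mid\rX^{(k)}\big)
+I\big(\rx^{(k)};\rt_y^{(k)}\mid\rY^{(k)}\big)\in[0,2\log k!].
\]

\begin{theorem}[{\cite[Th.~9, Cor.~12]{ksh}}]\label{th:ub}
In this setting,
\begin{equation}\label{eq:ub}
I(\rX;\rY)=H(\card{\rX})
+\sum_{k\in\N}p(k)\Big(I\big(\rx^{(k)};\ry^{(k)}\big)-\Delta_k\Big)
\end{equation}
and the second term of $\Delta_k$ splits as
\begin{equation}\label{eq:split}
I\big(\rx^{(k)};\rt_y^{(k)}\mid\rY^{(k)}\big)
=I\big(\rX^{(k)};\rt_y^{(k)}\mid\rY^{(k)}\big)
+I\big(\rt_x^{(k)};\rt_y^{(k)}\mid\rX^{(k)},\rY^{(k)}\big).
\end{equation}
Moreover, $R(D)$ is at most the right-hand side of \eqref{eq:ub} whenever
\begin{equation}\label{eq:dist}
\sum_{k\in\N}p(k)\,\E\big[\rho\big(\rX^{(k)},\rY^{(k)}\big)\big]\leq D.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The cardinality $\card{\rX}$ is a function of $\rX$ and also a function of
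$\rY$. Therefore, by \eqref{eq:chainmi},
\[
I(\rX;\rY)=I(\card{\rX};\rY)+I\big(\rX;\rY\,\big|\,\card{\rX}\big)
=H(\card{\rX})+\sum_{k\in\N}p(k)\,I\big(\rX^{(k)};\rY^{(k)}\big).
\]
The next step is the one used in \cite{ksh}. A list and the pair formed by its
pattern and its ordering determine each other. Applying \eqref{eq:chainmi} first
to $\ry^{(k)}$ and then to $\rx^{(k)}$, we get
\[
I\big(\rx^{(k)};\ry^{(k)}\big)
=I\big(\rx^{(k)};\rY^{(k)}\big)+I\big(\rx^{(k)};\rt_y^{(k)}\mid\rY^{(k)}\big)
=I\big(\rX^{(k)};\rY^{(k)}\big)+\Delta_k.
\]
Since $\Delta_k$ is finite, \eqref{eq:ub} follows. The same rule, conditioned on
$\rY^{(k)}$, gives \eqref{eq:split}. Finally, \eqref{eq:dist} says that
$\E[\rho(\rX,\rY)]\leq D$, so \eqref{eq:direct} applies.
\end{IEEEproof}

\section{Poisson Point Processes}\label{sec:poisson}

Let $\rX$ be a Poisson PP with intensity $\nu g$, where $0<\nu<\infty$ and $g$ is
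a probability density on $\R^d$. That is,
\[
p(k)=\frac{e^{-\nu}\nu^k}{k!},\qquad
f_k(\xv_1,\dots,\xv_k)=\prod_{i=1}^kg(\xv_i).
\]
Consequently $h(f_k)=k\,h(g)$, and averaging $-\log p(k)$ gives
\begin{equation}\label{eq:poient}
H(\card{\rX})=\nu-\nu\log\nu+\E\big[\log\card{\rX}!\big]<\infty.
\end{equation}

\subsection{Distortion Function}

As in \cite{ksh}, we take $\rho$ to be the unnormalized square of the optimal
subpattern assignment metric \cite{svv} with cut-off $c>0$. For
$X=\{\xv_1,\dots,\xv_k\}$ and $Y=\{\yv_1,\dots,\yv_\ell\}$,
\begin{equation}\label{eq:ospa}
\rho(X,Y)\triangleq c^2\card{k-\ell}
+\min_{T}\sum_{(i,j)\in T}\min\big\{\norm{\xv_i-\yv_j}^2,c^2\big\}
\end{equation}
where $T$ runs over the matchings of size $\min\{k,\ell\}$ between the two index
sets. Each unmatched point thus costs $c^2$. The standing assumptions hold with
$Y^*=\emptyset$.

\subsection{Lower Bound}

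For $s\geq0$, define
\[
q\triangleq e^{-sc^2},\qquad
u(\xv)\triangleq\big(e^{-s\norm{\xv}^2}-q\big)_+,\qquad
b\triangleq\int_{\R^d}u(\xv)\,\intd\xv
=\int_{\norm{\xv}\leq c}\big(e^{-s\norm{\xv}^2}-q\big)\,\intd\xv.
\]

\begin{theorem}\label{th:plb}
Suppose that $g$ vanishes almost everywhere outside a Borel set $A$ with
$a\triangleq\mathscr{L}^d(A)<\infty$. Then, for every $s\geq0$,
\begin{equation}\label{eq:plb}
R(D)\geq\nu\,h(g)-\sum_{k\in\N}p(k)\log\min\big\{a^k,(qa+kb)^k\big\}-sD.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Fix $k$ and $Y=\{\yv_1,\dots,\yv_\ell\}$, and put $\beta\triangleq qa+kb$ and
$m\triangleq(\ell-k)_+$. By Theorem~\ref{th:lb} with $A_k=A^k$, it suffices to
show that
\[
J\triangleq\int_{A^k}e^{-s\rho(\phi(\xv),Y)}\,\intd\xv\leq\min\{a,\beta\}^k.
\]
The integrand is at most one, so $J\leq a^k$ and we may assume that $\beta<a$.

Take an optimal matching in \eqref{eq:ospa}. A point $\xv_i$ contributes to the
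integrand the factor $q+u(\xv_i-\yv_j)$ if it is matched to $\yv_j$, and the
factor $q$ if it is unmatched. The unmatched points of $Y$ contribute $q^m$.
Since $u\geq0$,
\begin{equation}\label{eq:key}
e^{-s\rho(\phi(\xv),Y)}\leq
q^m\prod_{i=1}^k\bigg(q+\sum_{j=1}^{\ell}u(\xv_i-\yv_j)\bigg).
\end{equation}
Integrating each factor over $A$, and using $\ell\leq k+m$ and $1+t\leq e^t$, we
find
\[
J\leq q^m(qa+\ell b)^k\leq q^m(\beta+mb)^k\leq\beta^k\big(qe^{kb/\beta}\big)^m.
\]
Finally, $kb/\beta=1-qa/\beta\leq1-q$ and $qe^{1-q}\leq1$. Hence $J\leq\beta^k$.
\end{IEEEproof}

The quantity $(qa+kb)^k$ is the function $\widetilde\gamma_k(s)$ of \cite{ksh}.
Optimizing \eqref{eq:plb} over the smaller range $s\geq1/c^2$ therefore gives
\cite[Th.~18]{ksh}, which is vacuous when $a=\infty$.

\subsection{Upper Bound}

\begin{theorem}\label{th:pub}
Let $h(g)$ be finite. For each $k\in\N$, let $\rx^{(k)}$ and $\ry^{(k)}$ be
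random lists of length $k$ such that $\rx^{(k)}$ has density $f_k$ and has a
conditional density given $\ry^{(k)}$. If \eqref{eq:dist} holds, then
\begin{equation}\label{eq:pub}
R(D)\leq\nu-\nu\log\nu+\nu\,h(g)
+\sum_{k\in\N}p(k)\Big(\log k!-h\big(\rx^{(k)}\mid\ry^{(k)}\big)\Big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Apply Theorem~\ref{th:ub}, discard $\Delta_k\geq0$, and substitute
\eqref{eq:poient} and
$I(\rx^{(k)};\ry^{(k)})=k\,h(g)-h(\rx^{(k)}\mid\ry^{(k)})$.
\end{IEEEproof}

This contains \cite[Th.~20]{ksh}, which is derived by the same substitution and
also asks that the points of $\ry^{(k)}$ be independent and identically
distributed. Finiteness of $h(g)$ is no restriction, since otherwise the
right-hand side of \eqref{eq:pub} is $+\infty$ or undefined.

\begin{example}
Let $g$ be uniform on $[0,1)^2$. As in \cite[Ex.~21]{ksh}, cut the square into
$N^2$ equal square cells, and obtain $\rY$ by moving every point of $\rX$ to the
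center of its cell. The mean squared displacement of a point is $1/(6N^2)$, so
$\E[\rho(\rX,\rY)]\leq\nu/(6N^2)$.

The pattern $\rY$ is equivalent to the cell counts
$\mathsf{n}_1,\dots,\mathsf{n}_{N^2}$, which are independent Poisson variables of
mean $\nu/N^2$. By \eqref{eq:direct} and the entropy formula \eqref{eq:poient}
for each count,
\[
R\Big(\frac{\nu}{6N^2}\Big)\leq H(\rY)
=\nu+\nu\log\frac{N^2}{\nu}+\E\Big[\log\prod_i\mathsf{n}_i!\Big].
\]
Given $\card{\rX}=k$, the product is at most $k!$. It equals one if the points
fall into distinct cells, which has probability $\binom{N^2}{k}k!/N^{2k}$. Thus,
for every $N\in\N$,
\[
R\Big(\frac{\nu}{6N^2}\Big)\leq\nu+\nu\log\frac{N^2}{\nu}
+\sum_{k\in\N}p(k)\bigg(1-\binom{N^2}{k}\frac{k!}{N^{2k}}\bigg)\log k!.
\]
This is the bound of \cite[Ex.~21]{ksh}, without the condition
$N\geq1/(\sqrt2c)$ imposed there. Its truncated forms follow on bounding each
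summand in the tail by $p(k)k(k-1)$.
\end{example}

\section{Conclusion}

We proved the general and the Poisson RD bounds of \cite{ksh} without computing
a density on multisets or analyzing the geometry of an assignment. The first is
unnecessary because a pattern carries the same information as a randomly ordered
list of its points. The second is unnecessary because summing over all possible
partners of each point, as in \eqref{eq:key}, already yields the constants of
\cite{ksh}. The estimate of $J$ did not use the Poisson law, so it can be
inserted into Theorem~\ref{th:lb} for other PPs on a set of finite volume.

\appendix[Measurability]

The map $\phi$ is measurable, since $\card{\phi(\xv)\cap B}$ is a sum of
indicators of the coordinates. For Borel sets $B_1,\dots,B_k\subseteq\R^d$, the
value $K(X,B_1\times\dots\times B_k)$ depends only on the numbers of points of
$X$ in the cells of the finite partition generated by the $B_i$. It is therefore
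measurable in $X$, and the $\pi$-$\lambda$ theorem shows that $K$ is a Markov
kernel.

Let $\sigma\colon\sV\to\sV$ be lexicographic sorting, which is a Borel map. For a
Borel set $B\subseteq\sV$, we have $\sigma(\xv)\in B$ exactly when
$K(\phi(\xv),\sigma^{-1}(B))=1$. Hence the sorted list is a measurable function
of the pattern. It follows that $\sN$ is isomorphic to the Borel set of sorted
lists, and so is standard Borel. It also follows that the correspondence used in
Theorem~\ref{th:ub} is measurable in both directions.

\begin{thebibliography}{13}

\bibitem{ksh}
G.~Koliander, D.~Schuhmacher, and F.~Hlawatsch, ``Rate-distortion theory of
finite point processes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~8, 2018;
arXiv:1704.05758.

\bibitem{csiszar}
I.~Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci.
Math. Hungar.}, vol.~9, pp.~57--71, 1974.

\bibitem{kontoyiannis}
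I.~Kontoyiannis, ``Pointwise redundancy in lossy data compression and universal
lossy data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~1,
pp.~136--152, 2000.

\bibitem{kv}
V.~Kostina and S.~Verd\'u, ``Fixed-length lossy compression in the finite
blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, 2012;
arXiv:1102.3944.

\bibitem{kostina}
V.~Kostina, ``Data compression with low distortion and finite blocklength,''
\emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017; arXiv:1510.02190.

\bibitem{rkb}
E.~Riegler, G.~Koliander, and H.~B\"olcskei, ``Lossy compression of general
random variables,'' arXiv:2111.12312, 2021.

\bibitem{kl}
S.~Kullback and R.~A. Leibler, ``On information and sufficiency,'' \emph{Ann.
Math. Statist.}, vol.~22, no.~1, pp.~79--86, 1951.

\bibitem{vg}
L.~R. Varshney and V.~K. Goyal, ``Benefiting from disorder: Source coding for
unordered data,'' arXiv:0708.2310, 2007.

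\bibitem{corr}
``The geometry of correspondence entropy in Poisson displacement channels,''
arXiv:2612.16082, 2026.

\bibitem{gray}
R.~M. Gray, \emph{Entropy and Information Theory}. New York: Springer, 1990.

\bibitem{pw}
Y.~Polyanskiy and Y.~Wu, \emph{Information Theory: From Coding to Learning}.
Cambridge, UK: Cambridge Univ. Press, 2025.

\bibitem{berger}
T.~Berger, \emph{Rate Distortion Theory: A Mathematical Basis for Data
Compression}. Englewood Cliffs, NJ: Prentice-Hall, 1971.

\bibitem{svv}
D.~Schuhmacher, B.-T. Vo, and B.-N. Vo, ``A consistent metric for performance
evaluation of multi-object filters,'' \emph{IEEE Trans. Signal Process.},
vol.~56, no.~8, pp.~3447--3457, 2008.

\end{thebibliography}

\end{document}
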